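\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{\operatorname{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\artanh}{artanh}

\title{A Cycling Theorem for Multiplicative Weights,\\
with Applications to Margins of Boosting with Shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
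\maketitle

\begin{abstract}
Boosting with a fixed shrinkage factor is known to maximize the margin approximately, with an
error that vanishes as the factor tends to zero. We prove that the error is exactly zero once the
factor is below a positive threshold depending on the data. Below this threshold, AdaBoost with
shrinkage, boosting with constant steps, and logistic gradient boosting converge to the maximum
margin at rate $O(1/t)$ on every finite separable instance. No threshold serves all instances: for
each shrinkage factor we construct one on which AdaBoost misses the maximum margin. The main tool
is an analogue of the perceptron cycling theorem for multiplicative weights, proved by combining
projections of the log-sum-exp potential along finitely many subspaces. It also shows that sign
gradient descent with a small constant step maximizes the margin, and that best responses to Hedge
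with a small constant learning rate converge on average to the set of optimal strategies in every
matrix game.

\medskip
\noindent\emph{Key words:} boosting; shrinkage; maximum margin; multiplicative weights; perceptron
cycling theorem

\noindent\emph{2020 Mathematics Subject Classification:} 68Q32; 62H30; 90C25; 91A05; 37N40
\end{abstract}

\section{Introduction}

Whether boosting maximizes the margin has been a basic question in learning theory since Schapire,
Freund, Bartlett, and Lee~\cite{SFBL} used margins to explain the success of AdaBoost~\cite{FS97}.
For AdaBoost itself, Rudin, Daubechies, and Schapire~\cite{RDS} showed that the answer is no. In
practice, however, boosting is usually run with Friedman's \emph{shrinkage}~\cite{Friedman}, which
multiplies every step by a small fixed factor~$\nu$. Rosset, Zhu, and Hastie~\cite{RZH} related the
limit $\nu\to0$ to the maximum margin. Zhang and Yu~\cite{ZY} and Telgarsky~\cite{Tel} proved that a
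fixed $\nu$ gives an approximately maximal margin, with an error that tends to zero with~$\nu$.
These results leave open whether that error is real, or whether some fixed $\nu>0$ already attains
the maximum margin (Question~\ref{q:main}).

We settle this question. For every separable instance with $m$ examples, finitely many weak
hypotheses, and maximum margin $\gamma$, there is an explicit $\delta>0$ such that AdaBoost with any
shrinkage factor $\nu\leq\delta$ has margin at least
\[
\gamma-\frac{1+\log m}{\nu\gamma t}
\]
after $t$ rounds (Theorem~\ref{t:boost}). No uniqueness or general position is assumed. The same
bound holds for boosting with constant steps, and the rate $O(1/t)$ holds for logistic gradient
boosting (Theorem~\ref{t:logistic}). In the other direction, every $\nu\in(0,1]$ fails on some
instance (Theorem~\ref{t:counter}), so the threshold must depend on the data. Our general value of
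$\delta$ is doubly exponentially small in the rank of the instance. When the hardest distribution
on the examples is unique and the weak learner is exact, it can be replaced by a polynomial in
$1/m$ and a conditioning parameter (Proposition~\ref{p:unique}).

The usual analysis pays a second-order error in every round, and these errors add up to a fixed
loss of margin. Our main result, Theorem~\ref{t:main}, says that they do not add up when the steps
are short and have finitely many directions. Its Euclidean counterpart is the perceptron cycling
theorem of Block and Levin~\cite{BL}; see Amaldi and Hauser~\cite{AH} and Czerwi\'nski et
al.~\cite{Greedy} for quantitative forms, the latter built from the subspaces spanned by the update
vectors. In the multiplicative setting the weights can approach the boundary of the simplex, where
the potential is not comparable to a quadratic. The closest earlier result that we know is due to
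Guo, Mu, and Yang~\cite{GMY}. For games with an interior equilibrium, and under rationality
assumptions, they showed that best responses to Hedge become periodic and average to an exact
equilibrium strategy. Corollary~\ref{c:games} gives exactness in every matrix game, and
Corollary~\ref{c:sign} gives it for steepest descent in every polyhedral norm.

Two techniques in the proof come from the study of persistence in reaction networks. One is to
control a trajectory face by face through projections, organized by dimension, as in Gopalkrishnan,
Miller, and Shiu~\cite{GMS}. The other is to form an envelope of affine functions, with offsets on
separated scales, so that every active slope has the correct signs; this is used by
OpenAI~\cite{OAI1,OAI2}. We do not use any theorem of these papers.

Sections~\ref{s:descent} and~\ref{s:projected} prove the cycling theorem. Section~\ref{s:boosting}
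sets up boosting, Section~\ref{s:exact} answers Question~\ref{q:main}, and
Section~\ref{s:implications} treats games and sign descent.

\section{Descent sequences}\label{s:descent}

This section introduces the potential and the sequences along which we bound it. Throughout,
$m\geq2$, logarithms are natural, $\one\in\R^m$ is the all-ones vector, and $\Delta\subseteq\R^m$ is
the simplex of probability vectors. Inequalities between vectors are read coordinatewise.

\begin{Definition}
The \emph{potential} and the \emph{weights} of a point $z\in\R^m$ are
\[
f(z)=\log\sum_{i=1}^m e^{-z_i}
\qquad\text{and}\qquad
d(z)=-\nabla f(z)=\big(e^{-z_i-f(z)}\big)_{i=1}^m\in\Delta .
\]
For $p\in\Delta$, put $G(p,z)=-\sum_i p_i\log p_i-\ip pz$, where $0\log0=0$.
\end{Definition}

The function $f$ is convex, and $d(z)$ is unchanged when a multiple of $\one$ is added to $z$. In
terms of the relative entropy $\KL pq=\sum_ip_i\log(p_i/q_i)\geq0$, we have
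\begin{equation}\label{e:gibbs}
G(p,z)=f(z)-\KL p{d(z)} .
\end{equation}

\begin{Definition}\label{d:descent}
A \emph{direction set} is a finite nonempty set $A\subseteq\R^m$ such that the entries of each
$a\in A$ lie in some interval of length~$2$. For $\delta\geq0$, a \emph{$\delta$-descent sequence}
for $A$ is a finite or infinite sequence $z_0,z_1,\ldots\in\R^m$ such that for each $t$,
\[
z_{t+1}=z_t+\alpha_ta_t,\qquad\text{where}\quad
\alpha_t\geq0,\quad a_t\in A,\quad\text{and}\quad\ip{d(z_{t+1})}{a_t}\geq-\delta .
\]
\end{Definition}

The last condition is imposed at the end of the step. Nothing else is required of the step lengths
or of the order of the directions. The normalization of $A$ and Pinsker's inequality give
\begin{equation}\label{e:pinsker}
|\ip{p-q}a|\leq\|p-q\|_1\leq\sqrt{2\KL pq}\qquad\text{for all $p,q\in\Delta$ and $a\in A$.}
\end{equation}

\begin{Example}\label{x:short}
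The derivative of $\alpha\mapsto\ip{d(z+\alpha a)}a$ is minus the variance of the entries of $a$
under $d(z+\alpha a)$, so it lies in $[-1,0]$. Hence any steps with $\ip{d(z_t)}{a_t}\geq0$ and
$0\leq\alpha_t\leq\delta$ form a $\delta$-descent sequence.
\end{Example}

\begin{Remark}\label{r:naive}
By convexity, each step satisfies
\begin{equation}\label{e:convex}
f(z_{t+1})-f(z_t)\leq-\alpha_t\ip{d(z_{t+1})}{a_t}.
\end{equation}
Thus $f(z_t)\leq f(z_0)+\delta(\alpha_0+\dots+\alpha_{t-1})$ along a $\delta$-descent sequence. The
purpose of the next section is to replace the last term by a constant.
\end{Remark}

\section{Projected potentials}\label{s:projected}

Fix a direction set $A$. If the weights are nearly orthogonal to some of the directions, then steps
along those directions can increase the potential. We project these directions out, which gives a
function that such steps do not change at all. The projected functions are then assembled into one
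function that never increases.

\subsection{Definitions concerning cells and flats}

\begin{Definition}\label{d:gap}
A \emph{cell} of $A$ is a nonempty polytope of the form
\[
Q_\tau=\{p\in\Delta\mid\tau(a)\ip pa\geq0\text{ for all }a\in A\},
\qquad\tau\colon A\to\{-1,1\}.
\]
A \emph{vertex} of $A$ is a vertex of one of its cells. The \emph{gap} of $A$ is the largest
$\sigma\in(0,1]$ such that $\ip va=0$ or $|\ip va|\geq\sigma$ for every vertex $v$ and every
$a\in A$. The \emph{rank} of $A$ is the dimension of its span.
\end{Definition}

The cells cover $\Delta$, and the gap exists because there are finitely many vertices. The standard
basis vectors are always vertices of $A$.

\begin{Definition}
A \emph{flat} is a linear subspace $W$ spanned by a subset of $A$, possibly the empty subset. Its
\emph{projected potential} is
\[
f_W(z)=\max\{G(p,z)\mid p\in\Delta\cap W^\perp\},
\]
with $f_W=-\infty$ if $\Delta\cap W^\perp$ is empty.
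\end{Definition}

\begin{Remark}\label{r:projected}
The function $f_W$ factors through the projection $\R^m\to\R^m/W$. By~\eqref{e:gibbs}, we have
$f_W\leq f$ for every flat, and $f_{\{0\}}=f$.
\end{Remark}

The next lemma bounds the cost of projecting out one more direction. The bound does not depend on
how close the weights are to the boundary of $\Delta$.

\begin{Lemma}\label{l:enlarge}
Let $W$ be a flat, and suppose that $p\in\Delta\cap W^\perp$ attains the maximum $f_W(z)$. If
$a\in A$ and $|\ip pa|\leq\beta\sigma$ with $0\leq\beta<1$, then
\[
f_{W+\R a}(z)\geq f_W(z)+\log(1-\beta).
\]
\end{Lemma}

\begin{proof}
Write $p=\sum_v\theta_vv$ as a convex combination of vertices of a single cell, with all
$\theta_v>0$. For each $b\in A$, no two of the numbers $\ip vb$ have opposite signs, so
\begin{equation}\label{e:conformal}
|\ip pb|=\sum_v\theta_v|\ip vb| .
\end{equation}
Taking $b\in A\cap W$ shows that every $v$ in the sum lies in $W^\perp$. Taking $b=a$ shows that the
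vertices with $\ip va\neq0$ have total coefficient at most $\beta$. Delete these vertices and
renormalize. The result is a point $q\in\Delta\cap(W+\R a)^\perp$ with $(1-\beta)q\leq p$. In
particular, $\KL qp\leq-\log(1-\beta)$.

It remains to show that $G(q,z)=G(p,z)-\KL qp$, which is Csisz\'ar's Pythagorean
identity~\cite{Csiszar}. The support of $q$ lies in that of $p$, so $p+s(q-p)\in\Delta\cap W^\perp$
for all real $s$ near~$0$. Since $p$ is a maximizer, the derivative of $G(p+s(q-p),z)$ vanishes at
$s=0$. That is,
\[
\sum_{i:\,p_i>0}(q_i-p_i)(\log p_i+z_i)=0 .
\]
The left side equals $G(p,z)-G(q,z)-\KL qp$.
\end{proof}

\subsection{Definition of the envelope and main result}

\begin{Definition}\label{d:envelope}
Let $A$ have gap $\sigma$ and rank $k$, and let $0<\varepsilon\leq1$. Define \emph{offsets} by
downward recursion on dimension:
\[
c_k=\varepsilon,\qquad c_l=(\sigma c_{l+1}/4)^2\quad\text{for }0\leq l<k .
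\]
The \emph{envelope} is the function
\[
h(z)=\max_W\big(f_W(z)+c_{\dim W}\big),
\]
where $W$ ranges over the finitely many flats. A point $p\in\Delta$ is \emph{active at $z$} if
there is a flat $W$ with $p\in W^\perp$ and $h(z)=G(p,z)+c_{\dim W}$.
\end{Definition}

\begin{Theorem}\label{t:main}
Let $A$ be a direction set with gap $\sigma$ and rank $k$, let $0<\varepsilon\leq1$, and set
\[
\delta=\big(\sigma\sqrt\varepsilon/4\big)^{2^k}.
\]
Along every $\delta$-descent sequence for $A$, the envelope $h$ is nonincreasing, and
\[
f(z_t)\leq f(z_0)+\varepsilon\qquad\text{for all }t .
\]
\end{Theorem}

\begin{proof}
The offsets satisfy $0<c_l\leq c_{l+1}/16$. The numbers $b_l=\sigma^2c_l/16$ satisfy
$b_l=b_{l+1}^2$, so $\delta=\sqrt{b_0}\leq\sqrt{c_l}/4$ for all $l$. By Remark~\ref{r:projected},
\begin{equation}\label{e:sandwich}
f\leq h\leq f+\varepsilon .
\end{equation}
We first deduce the theorem from the following claim, and then prove the claim.

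\medskip
\noindent\textbf{Claim.}
\emph{If $p$ is active at $z$, and $a\in A$ satisfies $\ip{d(z)}a\geq-\delta$, then $\ip pa\geq0$.}
\medskip

Choose a point $p$ that is active at $z_{t+1}$, with corresponding flat $W$. The claim gives
$\ip p{a_t}\geq0$, and therefore
\[
h(z_{t+1})=G(p,z_t)-\alpha_t\ip p{a_t}+c_{\dim W}\leq f_W(z_t)+c_{\dim W}\leq h(z_t).
\]
Together with~\eqref{e:sandwich}, this yields $f(z_t)\leq h(z_t)\leq h(z_0)\leq f(z_0)+\varepsilon$.

To prove the claim, let $W$ be a flat corresponding to $p$, and put $l=\dim W$. Then $p$ attains
$f_W(z)$, and $h(z)=f_W(z)+c_l$. By~\eqref{e:gibbs} and~\eqref{e:sandwich},
\[
\KL p{d(z)}=f(z)-h(z)+c_l\leq c_l .
\]
Suppose that $\ip pa<0$. Then $a\notin W$, so the flat $W'=W+\R a$ has dimension $l+1\leq k$.
By~\eqref{e:pinsker},
\[
|\ip pa|=-\ip{d(z)}a+\ip{d(z)-p}a\leq\delta+\sqrt{2c_l}\leq2\sqrt{c_l}=\sigma c_{l+1}/2 .
\]
Apply Lemma~\ref{l:enlarge} with $\beta=c_{l+1}/2\leq1/2$. Concavity of the logarithm gives
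$\log(1-\beta)\geq-2\beta\log2$ in this range, so
\[
f_{W'}(z)+c_{l+1}\geq f_W(z)+(1-\log2)c_{l+1}>f_W(z)+c_l=h(z),
\]
because $1-\log2>1/16$. This contradicts the definition of $h$.
\end{proof}

\subsection{A first consequence, and comments on the hypotheses}

Theorem~\ref{t:main} contains a cycling theorem for the multiplicative form of the perceptron.

\begin{Corollary}\label{c:winnow}
For every finite set of examples $(x,y)\in[-1,1]^m\times\{-1,1\}$, separable or not, there is
$\delta>0$ with the following property. Let $0<\nu\leq\delta$, start from any positive vector $w$,
and present the examples in any order, with repetitions. Whenever $y\ip wx\leq0$, replace each
$w_i$ by $w_ie^{\nu yx_i}$. Then $\sum_iw_i$ never exceeds $e$ times its initial value.
\end{Corollary}

\begin{proof}
Let $A$ consist of the vectors $-yx$, and put $z_i=-\log w_i$. Apply Example~\ref{x:short} and
Theorem~\ref{t:main} with $\varepsilon=1$.
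\end{proof}

\begin{Remark}
The Euclidean cycling theorem is invariant under scaling, so it holds for steps of any bounded
length. Here some smallness is necessary. For every $\nu\in(0,1]$, the constant-step case of
Theorem~\ref{t:counter} gives a direction set with a $\nu$-descent sequence along which
$f(z_t)\to\infty$.
\end{Remark}

\section{Boosting with shrinkage}\label{s:boosting}

In this section we describe the algorithms and translate their runs into descent sequences.

\subsection{Instances and runs}

A sample $(x_1,y_1),\dots,(x_m,y_m)$ with labels $\pm1$, together with weak hypotheses
$h_1,\dots,h_n$ taking values in $[-1,1]$, determines the matrix $M_{ij}=y_ih_j(x_i)$. An infinite
class of binary hypotheses, such as decision trees with outputs $\pm1$, also gives a finite matrix
once repeated columns are removed.

\begin{Definition}
An \emph{instance} is a matrix $M\in[-1,1]^{m\times n}$, with columns $M_j$. It is \emph{binary} if
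all entries are $\pm1$. The \emph{margin} of a nonzero $\lambda\in\R^n_{\geq0}$ is
$\mu(\lambda)=\min_i(M\lambda)_i/\|\lambda\|_1$. The \emph{edge} of column $j$ under $p\in\Delta$ is
$\ip p{M_j}$. By the minimax theorem, the \emph{maximum margin} is
\[
\gamma=\max_\lambda\mu(\lambda)=\min_{p\in\Delta}\max_j\ip p{M_j}.
\]
A minimizing $p$ is a \emph{hardest distribution}. The instance is \emph{separable} if
$0<\gamma<1$.
\end{Definition}

The excluded case $\gamma=1$ is trivial, since it means that some column equals $\one$.

\begin{Definition}\label{d:run}
A \emph{run} starts at $\lambda_0=0$. In round $t=0,1,\dots$ it forms the weights
$d_t=d(M\lambda_t)$ and selects a column $j_t$ with edge $r_t=\ip{d_t}{M_{j_t}}\geq\gamma$. It then
adds a step $\alpha_t>0$ to coordinate $j_t$ of $\lambda_t$ to obtain $\lambda_{t+1}$. The run is
\emph{greedy} if it always selects a column of largest edge. For a \emph{shrinkage factor}
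$\nu\in(0,1]$, we consider three step rules:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\alpha_t=\nu$ (constant steps, also called $\varepsilon$-boosting~\cite{RZH});
\item[(b)] $\alpha_t=\nu r_t$ (the quadratic upper bound rule of~\cite{Tel});
\item[(c)] $\alpha_t=\nu\artanh r_t=\frac\nu2\log\frac{1+r_t}{1-r_t}$ (AdaBoost with shrinkage).
\end{enumerate}
Rules (b) and (c) are used only on separable instances, where $0<r_t<1$.
\end{Definition}

A column of largest edge always has edge at least $\gamma$, so a greedy run needs no knowledge
of~$\gamma$. On a binary instance, rule (c) is $\nu$ times the exact line search for the exponential
loss.

\begin{Question}\label{q:main}
Given a separable instance, is there a fixed $\nu>0$ for which $\mu(\lambda_t)\to\gamma$? If so, can
$\nu$ be chosen independently of the instance?
\end{Question}

\begin{Remark}\label{r:known}
For constant steps, Zhang and Yu~\cite[Appendix~A.4]{ZY} obtain a limiting margin within $\nu$ of
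$\gamma$. For rule (b), Telgarsky~\cite[Section~3.2]{Tel} proves that
\begin{equation}\label{e:telgarsky}
\mu(\lambda_t)\geq\gamma\Big(1-\frac\nu2\Big)-\frac{\log m}{\nu\gamma t},
\end{equation}
and he treats rule (c) and the logistic loss as well. Some asymptotic statements in that section
are worded without a relation between $\nu$ and the accuracy. They cannot hold for arbitrary $\nu$,
as the example in~\cite{RDS} shows for $\nu=1$, and we read them as statements about $\nu\to0$, in
line with~\eqref{e:telgarsky}. Tuning the steps to the number of rounds or to a target accuracy
gives an error of order $\sqrt{(\log m)/t}$; see~\cite{FGM,RW}.
\end{Remark}

\subsection{Runs as descent sequences}

\begin{Notation}\label{n:M}
For an instance $M$, let $\sigma$ and $k\leq\min(m,n)$ be the gap and the rank of the direction set
$A_M=\{M_j-\gamma\one\mid1\leq j\leq n\}$, and put
\[
\delta(M)=(\sigma/4)^{2^k}.
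\]
For a run, put $s_t=\|\lambda_t\|_1$ and $z_t=M\lambda_t-\gamma s_t\one$. Write
$a_t=M_{j_t}-\gamma\one$, and call $r_t^+=\ip{d(M\lambda_{t+1})}{M_{j_t}}$ the \emph{residual edge}.
\end{Notation}

With this notation, $z_0=0$, $z_{t+1}=z_t+\alpha_ta_t$, and $d(z_t)=d(M\lambda_t)$. Moreover,
\begin{equation}\label{e:dictionary}
\ip{d(z_{t+1})}{a_t}=r_t^+-\gamma
\qquad\text{and}\qquad
s_t\big(\gamma-\mu(\lambda_t)\big)=-\min_i(z_t)_i\leq f(z_t).
\end{equation}

\begin{Lemma}\label{l:rules}
Each of the rules {\rm(a)--(c)} satisfies $r_t^+\geq r_t-\nu$ and $\alpha_t\geq\nu\gamma$.
\end{Lemma}

\begin{proof}
Let $r(\alpha)$ be the edge of column $j_t$ after a step of length $\alpha$. As in
Example~\ref{x:short}, $-r'$ is the variance of a random variable in $[-1,1]$ with mean $r$, so
$r'\geq-(1-r^2)\geq-1$. This proves the first inequality for (a) and (b). For (c), the column is
neither $\one$ nor $-\one$, so $|r(\alpha)|<1$ and $(\artanh r)'\geq-1$. Since $\tanh$ is concave on
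$[0,\infty)$,
\[
r_t^+\geq\tanh\big((1-\nu)\artanh r_t\big)\geq(1-\nu)r_t\geq r_t-\nu .
\]
The second inequality follows from $\gamma\leq r_t\leq1$ and, for (c), from $\artanh r_t\geq r_t$.
\end{proof}

For binary instances, $\delta(M)$ can be bounded below in terms of the sample size alone.

\begin{Lemma}\label{l:binary}
If $M$ is binary, then $\sigma\geq(m+1)^{-(m+1)}$.
\end{Lemma}

\begin{proof}
The number $\gamma$ is the last coordinate of a vertex of the polyhedron
$\{(p,g)\mid p\in\Delta,\ \ip p{M_j}\leq g\text{ for all }j\}$. By Cramer's rule and Hadamard's
inequality, $D\gamma$ is an integer for some positive integer $D\leq(m+1)^{(m+1)/2}$. A vertex $v$
of $A_M$ solves a nonsingular $m\times m$ system with coefficients in $\{0,\pm1\}$ and right-hand
sides in $\{0,1,\gamma\}$. Hence $DD'v$ is integral for some positive integer $D'\leq m^{m/2}$, and
so $DD'\ip v{M_j-\gamma\one}$ is an integer for every $j$.
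\end{proof}

\section{Exactness of small shrinkage}\label{s:exact}

We now show that the answer to the first part of Question~\ref{q:main} is yes, and that the answer
to the second part is no.

\subsection{The exponential loss}

\begin{Theorem}\label{t:boost}
Let $M$ be an instance with $m$ rows and maximum margin $\gamma$.
\begin{enumerate}\itemsep=0pt
\item Every run whose residual edges are all at least $\gamma-\delta(M)$ satisfies
\[
\mu(\lambda_t)\geq\gamma-\frac{1+\log m}{\|\lambda_t\|_1}\qquad\text{for all }t\geq1 .
\]
\item If $M$ is separable and $0<\nu\leq\delta(M)$, then every run with rule {\rm(a)}, {\rm(b)},
or~{\rm(c)} satisfies
\[
\mu(\lambda_t)\geq\gamma-\frac{1+\log m}{\nu\gamma t}\qquad\text{for all }t\geq1 .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
In part 1, the first identity in~\eqref{e:dictionary} shows that $(z_t)$ is a $\delta(M)$-descent
sequence for $A_M$. Theorem~\ref{t:main} with $\varepsilon=1$ gives $f(z_t)\leq f(0)+1=1+\log m$,
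and the second part of~\eqref{e:dictionary} gives the result. Part 2 follows from part 1 and
Lemma~\ref{l:rules}, because $r_t\geq\gamma$.
\end{proof}

Thus the term $\gamma\nu/2$ in~\eqref{e:telgarsky} disappears for small $\nu$. The theorem also
controls the coefficients themselves. Call $\lambda\in\R^n_{\geq0}$ \emph{optimal} if
$\|\lambda\|_1=1$ and $\mu(\lambda)=\gamma$.

\begin{Corollary}\label{c:support}
In the setting of Theorem~{\rm\ref{t:boost}.2}, the distance from $\lambda_t/\|\lambda_t\|_1$ to the
set of optimal vectors is $O(1/t)$. A column whose coefficient is zero in every optimal vector is
selected only finitely many times.
\end{Corollary}

\begin{proof}
Hoffman's theorem~\cite{Hoffman} bounds the distance to a nonempty polyhedron by a constant times
the largest violation of its defining inequalities. This gives the first statement.

Let $j$ be a column as in the second statement. By strict complementarity for matrix
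games~\cite{BKS}, some hardest distribution $p$ has $\ip p{M_j}<\gamma$. All edges under $p$ are at
most $\gamma$, so
\[
-(1+\log m)\leq\min_i(z_t)_i\leq\ip p{z_t}\leq(\lambda_t)_j\big(\ip p{M_j}-\gamma\big).
\]
Hence $(\lambda_t)_j$ is bounded. Each selection of $j$ increases it by at least $\nu\gamma$.
\end{proof}

\begin{Remark}
The order $1/\|\lambda_t\|_1$ cannot be improved for rules (a)--(c) on any separable binary
instance. Otherwise $\min_i(z_t)_i\to0$. Since $\ip p{z_t}\leq0$ for a hardest distribution $p$, it
would follow that $(z_t)_i\to0$ whenever $p_i>0$. But every coordinate of $z_t$ changes by at least
$\nu\gamma(1-\gamma)$ in every round.
\end{Remark}

\subsection{The logistic loss}

\begin{Definition}
For $u\in\R^m$, put
\[
L(u)=\sum_i\log(1+e^{-u_i}),\qquad w_i(u)=\frac1{1+e^{u_i}},\qquad
\tilde d(u)=\frac{w(u)}{\|w(u)\|_1}.
\]
A \emph{logistic run} is defined as in Definition~\ref{d:run}, with $d_t=\tilde d(M\lambda_t)$. On a
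separable binary instance we also allow Friedman's rule~\cite{Friedman}:
\begin{enumerate}
\item[(d)] $\alpha_t=\nu\alpha_t^*$, where $\alpha_t^*$ minimizes
$\alpha\mapsto L(M\lambda_t+\alpha M_{j_t})$.
\end{enumerate}
\end{Definition}

The minimizer in (d) exists because the selected column has entries of both signs.

\begin{Theorem}\label{t:logistic}
Let $M$ be separable, and let $0<\nu\leq\min\{\gamma/2,\delta(M)/4\}$. Every logistic run with rule
{\rm(a)} or {\rm(b)} satisfies $\gamma-\mu(\lambda_t)=O(1/t)$. If $M$ is binary, the same holds for
rule~{\rm(d)}.
\end{Theorem}

\begin{proof}
Fix a round $t$, and regard $L$, $w$, and the edge $r=\ip{\tilde d}{M_{j_t}}$ as functions of
$\alpha$ along the line $M\lambda_t+\alpha M_{j_t}$. We have $(\log w_i)'=-M_{ij_t}(1-w_i)$. Thus
$r'$ is the covariance under $\tilde d$ of two random variables in $[-1,1]$, and $|r'|\leq1$. If
$L_i$ denotes the $i$th summand of $L$, then $w_i=1-e^{-L_i}$. Hence $w_i\leq L$ and
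$\|w\|_1\geq1-e^{-L}$.

We first show that $L^{(t)}=L(M\lambda_t)$ decreases to zero. Since $L'=-\|w\|_1r$, we have
$\big(\log(e^L-1)\big)'\leq-r$ wherever $r\geq0$. On $[0,\nu]$ we have $r\geq\gamma-\nu\geq\gamma/2$.
For rules (a) and (b), $\alpha_t\in[\nu\gamma,\nu]$. For rule (d), the equation $r(\alpha_t^*)=0$
forces $\alpha_t^*\geq\gamma$, so $\alpha_t\in[\nu\gamma,\alpha_t^*]$, and $L$ decreases on
$[0,\alpha_t^*]$ by convexity. In all cases $\log(e^L-1)$ drops by at least $\nu\gamma^2/2$ per
round, as required. Also, $s_t\geq\nu\gamma t$.

Next we show that $r(\alpha_t)\geq\gamma-2\nu$ for large $t$. For (a) and (b), this follows from
$|r'|\leq1$. For (d), let $w_+$ and $w_-$ be the sums of the $w_i$ over the entries $+1$ and $-1$ of
the column. Then $\artanh r=\frac12\log(w_+/w_-)$, so $-(\artanh r)'$ is a weighted average of the
numbers $1-w_i$. Once $L^{(t)}\leq1/2$, this average lies in $[1/2,1]$ throughout
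$[0,\alpha_t^*]$. Therefore $\alpha_t^*\leq2\artanh r_t$, and
\[
r(\alpha_t)\geq\tanh\big((1-2\nu)\artanh r_t\big)\geq(1-2\nu)r_t\geq\gamma-2\nu .
\]

Finally, $w_i(u)=e^{-u_i}(1-w_i(u))$ implies $\tilde d(u)\geq(1-L(u))\,d(u)$, so
$\|\tilde d(u)-d(u)\|_1\leq2L(u)$. The residual edge $r_t^+$ of Notation~\ref{n:M}, which is
computed with the exponential weights, therefore satisfies
\[
r_t^+\geq\gamma-2\nu-2L^{(t+1)}\geq\gamma-\delta(M)
\]
for all $t$ from some $t_0$ on. So $(z_t)_{t\geq t_0}$ is a $\delta(M)$-descent sequence, and
$f(z_t)$ is bounded above by Theorem~\ref{t:main}. Now apply~\eqref{e:dictionary}.
\end{proof}

\subsection{The size of the threshold}

The next theorem extends the negative result of~\cite{RDS} from $\nu=1$ to all shrinkage factors.
We use the three-cycle found there, and add better columns that the algorithm never selects.

\begin{Theorem}\label{t:counter}
For each $\nu\in(0,1]$ and each of the rules {\rm(a)--(c)}, there is $r^*\in(1/3,1)$ with the
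following property. For every rational $\rho\in(1/3,r^*)$, some binary instance with maximum margin
$\rho$ has a unique greedy run, and this run satisfies $\mu(\lambda_t)\to1/3$.
\end{Theorem}

\begin{proof}
Let $\varphi(y)$ be twice the step taken at edge $\tanh(y/2)$. For the three rules, $\varphi(y)$
equals $2\nu$, $2\nu\tanh(y/2)$, and $\nu y$, respectively; we use these formulas for all real $y$.
In each case $0\leq\varphi'\leq1$. Put
\[
Y(x,x',x'')=\log(e^{x'}+e^{x''})-x,\qquad\Psi(x,x',x'')=x+\varphi\big(Y(x,x',x'')\big).
\]
The function $\Psi$ is nondecreasing in each argument, and adding a constant to all three
arguments adds the same constant to $\Psi$. We have $\Psi(0,0,0)>0$ and
$\Psi(0,u,2u)\leq2u+O(1)$ as $u\to\infty$, so some $u>0$ satisfies $\Psi(0,u,2u)=3u$. Set
\[
r^*=\tanh\frac{Y(0,u,2u)}2=1-\frac2{1+e^u+e^{2u}}>\frac13 .
\]

Given $\rho$, choose $\kappa\in(0,u/2)$ so small that $\tanh(Y(x_0,x_1,x_2)/2)>\rho$ whenever
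$|x_i-iu|\leq\kappa$ for $i=0,1,2$. Choose positive integers $n_0,n_1,n_2$ for which
$x_i=\log(n_i/n_0)$ satisfies these three inequalities, and define
$x_{t+3}=\Psi(x_t,x_{t+1},x_{t+2})$. The two properties of $\Psi$ give $|x_t-tu|\leq\kappa$ for all
$t$, by induction. Consequently,
\begin{equation}\label{e:cycle}
x_t<x_{t+1}\qquad\text{and}\qquad\tanh\frac{Y(x_t,x_{t+1},x_{t+2})}2>\rho\qquad\text{for all }t .
\end{equation}

Since $\rho$ is rational, there is a $K\times K$ circulant matrix $C$ with entries $\pm1$ whose rows
and columns all have mean $\rho$. The rows of $M$ are the pairs $(i,l)$ with $i\in\{0,1,2\}$ and
$1\leq l\leq K$, where $(i,l)$ is repeated $n_i$ times. Call $i$ the \emph{type} of the row. There
are three \emph{type columns} $j\in\{0,1,2\}$, with entry $-1$ on rows of type $j$ and $+1$
elsewhere. There are also $K$ \emph{circulant columns} $l'$, with entry $C_{ll'}$ on row $(i,l)$.
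The average of the circulant columns has margin $\rho$. The distribution that spreads mass $1/3$
evenly over each type gives only the edges $1/3$ and $\rho$. Hence $\gamma=\rho$.

We claim that in round $t$ of a greedy run, the weights are constant on each type, and the types
$t,t+1,t+2$ modulo $3$ have total weights proportional to $e^{x_t},e^{x_{t+1}},e^{x_{t+2}}$. This
holds for $t=0$. If it holds in round $t$, then every circulant column has edge $\rho$.
By~\eqref{e:cycle}, type $t$ is strictly the lightest, and its column has edge
$\tanh(Y(x_t,x_{t+1},x_{t+2})/2)>\rho$. That column is therefore the unique greedy choice. The step
multiplies the weight of type $t$, relative to the other types, by
$e^{2\alpha_t}=e^{x_{t+3}-x_t}$. This proves the claim.

Thus only type columns are selected. By telescoping, each has coefficient $tu/2+O(1)$ after $t$
rounds. The average of the three type columns is $\frac13\one$, so $\mu(\lambda_t)\to1/3$.
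\end{proof}

\begin{Remark}
For AdaBoost without shrinkage, $e^u$ is the golden ratio and $r^*=(\sqrt5-1)/2$. R\"atsch and
Warmuth~\cite{RW} bound the limiting margin of AdaBoost below by
$-\log(1-\gamma^2)/\log\frac{1+\gamma}{1-\gamma}$, which equals $1/3$ at $\gamma=r^*$. Their bound
is known to be tight for runs that need not be greedy~\cite{RSD}. Theorem~\ref{t:counter} shows
that, as $\gamma$ increases to $r^*$, it is tight for greedy runs too.
\end{Remark}

The exponent $2^k$ in $\delta(M)$ comes from passing through flats of every dimension. This is
unnecessary when the hardest distribution is unique, which holds for an open dense set of
matrices~\cite{BKS}. In that case one can use the relative entropy from the hardest distribution,
as in~\cite{FS99,GMY}.

\begin{Proposition}\label{p:unique}
Let $M$ be separable, with a unique hardest distribution $p$. If $0<\nu\leq\sigma^3/(16m)$, then
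every greedy run with rule {\rm(a)}, {\rm(b)}, or {\rm(c)} satisfies
$\gamma-\mu(\lambda_t)=O(1/t)$.
\end{Proposition}

\begin{proof}
By uniqueness, every vertex $v\neq p$ of $A_M$ has $\ip va\geq\sigma$ for some $a\in A_M$. Such a
vertex exists because $m\geq2$, so $\sigma\leq1-\gamma$. Put $g_t=r_t-\gamma\geq0$ and
$E_t=\KL p{d_t}=f(z_t)-G(p,z_t)$. Since $\ip p{a_t}\leq0$, inequality~\eqref{e:convex} and
Lemma~\ref{l:rules} give
\begin{equation}\label{e:drift}
E_{t+1}\leq E_t-\alpha_t(g_t-\nu).
\end{equation}

Suppose that $g_t<2\nu$. By Carath\'eodory's theorem, $d_t=\sum_v\theta_vv$ is a convex combination
of at most $m$ vertices of one cell. For $v\neq p$, choose $a$ with $\ip va\geq\sigma$. Then
$\ip{\cdot}a$ is nonnegative on the cell, so $\theta_v\sigma\leq\ip{d_t}a\leq g_t$, because the run
is greedy. The vertices other than $p$ thus have total coefficient at most
$2m\nu/\sigma\leq\sigma^2/8$. It follows that $p$ is a vertex, that $d_t\geq(1-\sigma^2/8)p$, and
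that $E_t\leq\sigma^2/4$. Also $\alpha_t\leq1$; for rule (c), this holds because
$r_t\leq1-\sigma/2$, whence $\alpha_t\leq\frac\nu2\log(4/\sigma)$. So~\eqref{e:drift} gives
$E_{t+1}\leq\sigma^2/4+\nu\leq5\sigma^2/16$.

If instead $g_t\geq2\nu$, then $E_{t+1}\leq E_t-\nu^2\gamma$. Since $E_t\geq0$, the first case
occurs at some time $t_0$, and then $E_t\leq5\sigma^2/16$ for all $t\geq t_0$. For these $t$,
inequality~\eqref{e:pinsker} yields $\ip p{a_t}>\ip{d_t}{a_t}-\sigma\geq-\sigma$. As $p$ is a
vertex and $\ip p{a_t}\leq0$, we conclude that $\ip p{a_t}=0$. Hence $G(p,z_t)$ is constant for
$t\geq t_0$, and $f(z_t)=E_t+G(p,z_t)$ is bounded. Now apply~\eqref{e:dictionary}.
\end{proof}

We have not determined the true size of the threshold, and our bounds say nothing about a
particular value such as $\nu=0.1$ on a large sample. In view of Lemma~\ref{l:binary} and
Proposition~\ref{p:unique}, we ask the following.

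\begin{Question}
Is there a constant $c$ such that, on every separable binary instance with $m$ rows, greedy runs
with $\nu\leq2^{-m^c}$ converge to the maximum margin?
\end{Question}

\section{Implications for games and sign descent}\label{s:implications}

An instance $M$ is also a zero-sum game of value $\gamma$, in which the row player pays $M_{ij}$ to
the column player. The row player uses \emph{Hedge with learning rate $\nu$} if her mixed strategy
after the columns $j_0,\dots,j_{t-1}$ is $d(\nu M_{j_0}+\dots+\nu M_{j_{t-1}})$. If her opponent
always plays a pure best response, the classical analysis~\cite{FS99} shows that his empirical
distribution after $t$ rounds guarantees $\gamma-O(\nu)-O((\log m)/(\nu t))$. The middle term can
be removed.

\begin{Corollary}\label{c:games}
Let $M\in[-1,1]^{m\times n}$ be any game, with value $\gamma$. Suppose that the row player uses
Hedge with a constant learning rate $0<\nu\leq\delta(M)$, and that the column player plays pure best
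responses, breaking ties arbitrarily. Then the empirical distribution $q_t$ of the first $t$
columns satisfies
\[
\min_i(Mq_t)_i\geq\gamma-\frac{1+\log m}{\nu t}.
\]
\end{Corollary}

\begin{proof}
The play is a greedy run with rule (a), and $\lambda_t=\nu tq_t$. Apply Lemma~\ref{l:rules} and
Theorem~\ref{t:boost}.1, neither of which needs separability for this rule.
\end{proof}

Methods designed for the purpose, such as mirror prox~\cite{Nem}, solve games at rate $O(1/t)$ with
far better constants. Corollary~\ref{c:games} shows that the unmodified dynamics also attain this
order in each fixed game, once the learning rate is small.

Our last application concerns linear classifiers. Let $\|\cdot\|$ be a norm on $\R^N$ whose unit
ball is the convex hull of a finite set $V$. Let $(x_i,y_i)$, for $1\leq i\leq m$, be labeled
examples with each $x_i$ of dual norm at most $1$, and suppose that
\[
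\gamma=\max_{\|w\|\leq1}\min_iy_i\ip{x_i}w>0 .
\]
\emph{Normalized steepest descent} on $\mathcal L(w)=\sum_ie^{-y_i\ip{x_i}w}$ starts at $w_0=0$ and
sets $w_{t+1}=w_t+\nu v_t$, where $v_t\in V$ minimizes $\ip{\nabla\mathcal L(w_t)}v$. Sign gradient
descent is the case of the $\ell_\infty$ norm with $V=\{-1,0,1\}^N$.

\begin{Corollary}\label{c:sign}
There is $\delta>0$, depending on $V$ and the examples, such that normalized steepest descent with
any constant step $0<\nu\leq\delta$ satisfies
\[
\frac{\min_iy_i\ip{x_i}{w_t}}{\|w_t\|}\geq\gamma-\frac{1+\log m}{\nu t}
\]
whenever the right side is positive.
\end{Corollary}

\begin{proof}
The matrix $M_{iv}=y_i\ip{x_i}v$, with columns indexed by $V$, has value $\gamma$, and the $v_t$ are
best responses to Hedge in this game. Corollary~\ref{c:games} gives
$\min_iy_i\ip{x_i}{w_t}\geq\gamma\nu t-1-\log m$. Divide by $\|w_t\|\leq\nu t$.
\end{proof}

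\begin{Remark}
For the Euclidean norm, Ji and Telgarsky~\cite{JT} proved an $O(1/t)$ margin rate with constant
normalized steps. The margin theorems that we know for general norms, such as~\cite{GLSS,LTZ}, use
normalized steps that tend to zero. Corollary~\ref{c:sign} removes this requirement for polyhedral
norms.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{AH}
Amaldi E., Hauser R., Boundedness theorems for the relaxation method, \textit{Math. Oper. Res.}
\textbf{30} (2005), 939--955.

\bibitem{BL}
Block H.D., Levin S.A., On the boundedness of an iterative procedure for solving a system of linear
inequalities, \textit{Proc. Amer. Math. Soc.} \textbf{26} (1970), 229--235.

\bibitem{BKS}
Bohnenblust H.F., Karlin S., Shapley L.S., Solutions of discrete, two-person games, in
Contributions to the Theory of Games, \textit{Ann. of Math. Stud.}, Vol.~24, Princeton University
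Press, 1950, 51--72.

\bibitem{Csiszar}
Csisz\'ar I., $I$-divergence geometry of probability distributions and minimization problems,
\textit{Ann. Probab.} \textbf{3} (1975), 146--158.

\bibitem{Greedy}
Czerwi\'nski W., Dadush D., Ergen E., Ghosh A., Lasota S., Orlikowski {\L}., Greedy vector
balancing, arXiv:2606.17991.

\bibitem{FGM}
Freund R.M., Grigas P., Mazumder R., AdaBoost and forward stagewise regression are first-order
convex optimization methods, arXiv:1307.1192.

\bibitem{FS97}
Freund Y., Schapire R.E., A decision-theoretic generalization of on-line learning and an
application to boosting, \textit{J.~Comput. System Sci.} \textbf{55} (1997), 119--139.

\bibitem{FS99}
Freund Y., Schapire R.E., Adaptive game playing using multiplicative weights, \textit{Games Econom.
Behav.} \textbf{29} (1999), 79--103.

\bibitem{Friedman}
Friedman J.H., Greedy function approximation: a gradient boosting machine, \textit{Ann. Statist.}
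\textbf{29} (2001), 1189--1232.

\bibitem{GMS}
Gopalkrishnan M., Miller E., Shiu A., A projection argument for differential inclusions, with
applications to persistence of mass-action kinetics, \textit{SIGMA} \textbf{9} (2013), 025,
arXiv:1208.0874.

\bibitem{GLSS}
Gunasekar S., Lee J., Soudry D., Srebro N., Characterizing implicit bias in terms of optimization
geometry, in Proceedings of the 35th International Conference on Machine Learning, 2018.

\bibitem{GMY}
Guo X., Mu Y., Yang X., Periodicity in Hedge-myopic system and an asymmetric NE-solving paradigm
for two-player zero-sum games, arXiv:2403.04336.

\bibitem{Hoffman}
Hoffman A.J., On approximate solutions of systems of linear inequalities, \textit{J.~Research Nat.
Bur. Standards} \textbf{49} (1952), 263--265.

\bibitem{JT}
Ji Z., Telgarsky M., Characterizing the implicit bias via a primal-dual analysis, in Proceedings of
the 32nd International Conference on Algorithmic Learning Theory, 2021.

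\bibitem{LTZ}
Li J., Tang X., Zou D., The implicit bias of steepest descent with mini-batch stochastic gradient,
arXiv:2602.11557.

\bibitem{Nem}
Nemirovski A., Prox-method with rate of convergence $O(1/t)$ for variational inequalities with
Lipschitz continuous monotone operators and smooth convex-concave saddle point problems,
\textit{SIAM~J. Optim.} \textbf{15} (2004), 229--251.

\bibitem{OAI1}
OpenAI, Boundedness and persistence of weakly reversible mass-action systems, preprint, September
2026, \texttt{github.com/openai/math}.

\bibitem{OAI2}
OpenAI, Uniform permanence in weakly reversible mass-action systems, preprint, October 2026,
\texttt{github.com/openai/math}.

\bibitem{RW}
R\"atsch G., Warmuth M.K., Efficient margin maximizing with boosting, \textit{J.~Mach. Learn. Res.}
\textbf{6} (2005), 2131--2152.

\bibitem{RZH}
Rosset S., Zhu J., Hastie T., Boosting as a regularized path to a maximum margin classifier,
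\textit{J.~Mach. Learn. Res.} \textbf{5} (2004), 941--973.

\bibitem{RDS}
Rudin C., Daubechies I., Schapire R.E., The dynamics of AdaBoost: cyclic behavior and convergence
of margins, \textit{J.~Mach. Learn. Res.} \textbf{5} (2004), 1557--1595.

\bibitem{RSD}
Rudin C., Schapire R.E., Daubechies I., Analysis of boosting algorithms using the smooth margin
function, \textit{Ann. Statist.} \textbf{35} (2007), 2723--2768, arXiv:0803.4092.

\bibitem{SFBL}
Schapire R.E., Freund Y., Bartlett P., Lee W.S., Boosting the margin: a new explanation for the
effectiveness of voting methods, \textit{Ann. Statist.} \textbf{26} (1998), 1651--1686.

\bibitem{Tel}
Telgarsky M., Margins, shrinkage, and boosting, in Proceedings of the 30th International Conference
on Machine Learning, 2013, arXiv:1303.4172.

\bibitem{ZY}
Zhang T., Yu B., Boosting with early stopping: convergence and consistency, \textit{Ann. Statist.}
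\textbf{33} (2005), 1538--1579, arXiv:math/0508276.

\end{thebibliography}
\end{document}
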